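# A short proof of the super tree property from ℵ₂ up to ℵ_{ω+1}

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adkisson proved from ω supercompact cardinals that ITP can hold at every $\aleph_n$, $2\le n<\omega$, while $\aleph_\omega$ is strong limit and the strong tree property holds at $\aleph_{\omega+1}$. We give a shorter, self-contained proof using a single iteration of Cohen forcing and Levy collapses. The same proof gives ITP at $\aleph_{\omega+1}$, which answers a question of Hachtman–Sinapova and Adkisson.

## 1. Introduction

Let $\kappa$ be regular and uncountable, and let $\lambda\ge\kappa$. A *list* is a sequence $d=\langle d_x:x\in P_\kappa(\lambda)\rangle$ with $d_x\subseteq x$. Its *levels* are the sets $L_x=\{d_y\cap x:y\supseteq x\}$, and it is *thin* if all levels have size $<\kappa$. A set $b\subseteq\lambda$ is a *cofinal branch* if $b\cap x\in L_x$ for all $x$. It is an *ineffable branch* if $\{x:d_x=b\cap x\}$ is stationary.

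The *strong tree property* at $\kappa$ says that, for every $\lambda$, every thin list has a cofinal branch. The *super tree property*, ITP, asks for an ineffable branch. Ineffable branches are cofinal, so ITP implies the strong tree property.

**Known results.** Building on Mitchell [14] and Abraham [1], Cummings and Foreman [5] obtained the tree property at all $\aleph_n$, $n\ge2$. Fontanella [7] and Unger [18] showed that ITP holds at these cardinals in that model. At $\aleph_{\omega+1}$, the consistency of the tree property is due to Magidor and Shelah [12], with the hypothesis reduced to ω supercompacts by Sinapova [16]. The strong tree property there is due to Fontanella [8], and ITP to Hachtman and Sinapova [9]. Neeman [15] obtained the tree property at all these cardinals at once; see [6] for longer intervals.

The main theorem of Adkisson [2, §3] strengthens Neeman's result to ITP at all $\aleph_n$, $n\ge2$, together with the strong tree property at $\aleph_{\omega+1}$. A second construction [2, §5] gives ITP at $\aleph_{\omega+1}$ and at $\aleph_n$ for $n\ge4$, but loses $\aleph_2$ and $\aleph_3$. We prove the following.

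**Theorem.** *Let $\kappa_2<\kappa_3<\cdots$ be supercompact cardinals with supremum $\nu$. There is a forcing extension in which:*

1. *$\kappa_n=\aleph_n$ for $2\le n<\omega$, and $(\nu^+)^V=\aleph_{\omega+1}$;*
2. *$2^{\aleph_n}=\aleph_{n+2}$ for all $n<\omega$, so $\aleph_\omega$ is strong limit;*
3. *ITP holds at $\aleph_n$ for $2\le n<\omega$, and at $\aleph_{\omega+1}$.*

This contains both of Adkisson's consistency results, from the same hypothesis. It also answers the first question of [2, §7], which to my knowledge was open. We use a different forcing, so we make no claim about Neeman's model itself. The separate results of [2] on uncountable cofinalities are not treated here.

**What is simpler.** The only earlier proof I know is that of [2], which imports most of the analysis in [15]. The present proof quotes nothing from either paper.

- The forcing has no Laver-preparation coordinate and needs no indestructible Laver functions. Its collapses are large enough to absorb the tail of the iteration. As in [2, 15], the ground model is first made indestructible.
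- There are no narrow systems, systems of branches, or preservation theorems for them. One Magidor–Shelah type lemma, proved by a short diagonalization, does their work.
- There is no auxiliary collapse of $\lambda$, no construction of generics over small models, and no separate one-cardinal case.

The earlier ITP arguments need an extra degree of closure to find one condition making $\nu^+$ many decisions. This restriction is still present in [3]. We instead force with the closed poset, collect fewer than $\nu$ candidate branches, and pull them back.

Several ideas are borrowed. The use of term orders and their quotients comes from [1, 5, 15]. Choosing the future $\aleph_1$ by reflection comes from [15, 16]. Lemma 9 adapts the final step of the argument in [9].

## 2. Standard tools

Posets are preorders with a greatest element. A generic filter for $\mathbb X$ is usually written $X$. The terms "$\rho$-closed" and "$\rho$-directed" refer to sets of size $<\rho$. We write $\mathrm{Fn}(I,J,\rho)$ for the poset of partial functions from $I$ to $J$ of size $<\rho$, and $\mathrm{Col}(\rho,\beta)=\mathrm{Fn}(\rho,\beta,\rho)$.

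Besides the lifting of embeddings, we use the following textbook facts [4, 10]. In them $\rho$ is regular and uncountable.

**(T1) Easton's lemma.** Let $\mathbb S$ be $\rho$-cc and $\mathbb Q$ be $\rho$-closed. In $V[Q]$, the poset $\mathbb S$ is $\rho$-cc and the filter $Q$ is $\rho$-directed. Every $<\rho$-sequence of ordinals in $V[S\times Q]$ lies in $V[S]$. If $E\subseteq\mathbb S\times\mathbb Q$ is dense open, then for densely many $q$ the set $\{s:(s,q)\in E\}$ contains a maximal antichain. (Build the antichain one element at a time, strengthening $q$ along the way.)

**(T2) Quotients.** Let $\mathbb P'$ and $\mathbb P$ be orders on one set such that the identity $\mathbb P'\to\mathbb P$ is a projection. Forcing with $\mathbb P'$ amounts to adding a $\mathbb P$-generic $G$ and then forcing with the set $G$, ordered as in $\mathbb P'$. The upward closure in $\mathbb P$ of the $\mathbb P'$-generic is $G$.

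**(T3) Term forcing.** If $\mathbb D$ is $\rho$-directed closed in a generic extension $V[H]$ in which $\rho$ is regular, then there is a $\rho$-directed closed $\mathbb K\in V$ such that forcing with $\mathbb K$ over $V[H]$ adds a $\mathbb D$-generic over $V[H]$.

**(T4) Absorption.** If $\mathbb U$ is separative and $\rho$-closed, and $|\mathbb U|+\rho\le\beta$, then $\mathbb U\times\mathrm{Col}(\rho,\beta)$ is forcing equivalent to $\mathrm{Col}(\rho,\beta)$.

**(T5) Clubs.** For each club $C\subseteq P_\rho(\lambda)$ there is $h:[\lambda]^{<\omega}\to P_\rho(\lambda)$ such that $C$ contains every $x\in P_\rho(\lambda)$ *closed under* $h$, meaning that $h(e)\subseteq x$ for all finite $e\subseteq x$.

We also use Laver's theorem [11]: a supercompact $\kappa$ can be made indestructible under $\kappa$-directed closed forcing by a poset of size $\kappa$, which can be taken $\delta$-directed closed for any given $\delta<\kappa$. Iterate these preparations for $\kappa_2,\kappa_3,\dots$ with full support. For each $n$, the iteration is a poset of size $\kappa_n$ making $\kappa_n$ indestructible, followed by a $\kappa_n^+$-directed closed poset. In particular it preserves $\nu^+$. **From now on each $\kappa_n$, $n\ge2$, is indestructibly supercompact in $V$.**

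## 3. Two branch lemmas

In this section $\kappa$ is regular and uncountable, and $\Lambda$ is a family of sets with union $\lambda$ that is $\kappa$-directed under inclusion. A *thin tree* is a sequence $\langle L_x:x\in\Lambda\rangle$ with $L_x\subseteq P(x)$ and $|L_x|<\kappa$. A *branch* is a set $b\subseteq\lambda$ with $b\cap x\in L_x$ for all $x\in\Lambda$. In the applications, $\Lambda=P_\kappa(\lambda)^V$ and the $L_x$ are levels of a list.

Lemmas 1(a) and 2(i) are known [17, 18, 2]. Lemma 2(ii) extends lemmas of [12, 2], where $|\mathbb S|<\rho$. We prove all of them.

**Lemma 1.** *Suppose $q\in\mathbb Q$ forces that $\dot b\notin V$ is a branch of a given thin tree in $V$.*

*(a) $\mathbb Q\times\mathbb Q$ is not $\kappa$-cc.*

*(b) For each infinite cardinal $\theta<\kappa$ there is $x\in\Lambda$ such that extensions of $q$ force at least $\theta$ different values of $\dot b\cap x$.*

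*Proof.* For $i<\kappa$ choose increasing $x_i\in\Lambda$ and $q_i^0,q_i^1\le q$ that decide $\dot b\cap x_i$ in the same way but disagree about $\dot b\cap x_{i+1}$. To do so, first decide $\dot b\cap x_i$, then split on an undecided statement "$\alpha\in\dot b$", and put $\alpha$ into $x_{i+1}$. The pairs $(q_i^0,q_i^1)$ form an antichain, proving (a).

For (b), extend the conditions with $i<\theta$ to decide $\dot b\cap x_\theta$. This gives $\theta$ distinct pairs of values. ∎

**Lemma 2.** *Let $\rho<\kappa$ be regular and uncountable, let $\mathbb S$ be $\rho$-cc, and let $\mathbb Q$ be $\rho$-closed. Assume either*

*(i) $2^\tau\ge\kappa$ for some $\tau<\rho$, or*

*(ii) $\kappa=\nu^+$, where $\nu>\rho+|\mathbb S|$ is strong limit of cofinality $\omega$.*

*Then every branch in $V[S\times Q]$ of a thin tree in $V[S]$ belongs to $V[S]$.*

*Proof.* Otherwise, working below a condition, let $\dot b$ be forced to be a branch outside $V[S]$. By the chain condition, $\kappa$ is regular and $\Lambda$ is $\kappa$-directed in $V[S]$.

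(i) Consider the triples $(s,q^0,q^1)$ such that $(s,q^0)$ and $(s,q^1)$ decide some statement "$\alpha\in\dot b$" oppositely. They form a dense open subset of $\mathbb S\times\mathbb Q^2$. By (T1), every $q$ has extensions $q^0,q^1$ for which there is $x\in\Lambda$ such that $\mathbb S$ forces that $q^0$ and $q^1$ disagree about $\dot b\cap x$.

Let $\delta$ be least with $2^\delta\ge\kappa$. Then $\delta<\rho$ and $2^{<\delta}<\kappa$. Splitting in this way and taking lower bounds at limits, build a tree of conditions $\langle q_\eta:\eta\in{}^{\le\delta}2\rangle$. Let $y\in\Lambda$ contain all the sets $x$ used. In $V[S]$, extend each $q_\eta$, $\eta\in({}^\delta2)^V$, to decide $\dot b\cap y$. The values are distinct, so $|L_y|\ge\kappa$, a contradiction.

(ii) By Lemma 1(b) in $V[S]$ and the chain condition, for each $q$ there is $x_q\in\Lambda$ such that $\mathbb S$ forces that extensions of $q$ give $\nu$ different values of $\dot b\cap x_q$. Fix increasing cardinals $\theta_n\ge\rho+|\mathbb S|$ with supremum $\nu$. As $|\mathbb S|\le\theta_n$, there is in $V$ a set $Z_n(q)$ of $\theta_n^+$ extensions of $q$ that is forced to give $\theta_n^+$ different values of $\dot b\cap x_q$.

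Choose subposets $\mathbb Q_0\subseteq\mathbb Q_1\subseteq\cdots$ of $\mathbb Q$ such that $\mathbb Q_n$ is $\rho$-closed, has size at most $2^{\theta_n}$, and includes $Z_n(q)$ for all $q\in\mathbb Q_n$. Their union has size at most $\nu$, so some $y\in\Lambda$ contains $x_q$ for all $q\in\bigcup_n\mathbb Q_n$. Let $\dot\sigma$ be an $\mathbb S$-name for a surjection from $\nu$ onto $L_y$, and put
$$E_n=\{(s,q)\in\mathbb S\times\mathbb Q_n:(s,q)\Vdash_{\mathbb S\times\mathbb Q}\dot b\cap y\notin\dot\sigma[\theta_n]\}.$$
This set is dense open in $\mathbb S\times\mathbb Q_n$. Indeed, given $q\in\mathbb Q_n$, in $V[S]$ some member of $Z_n(q)$ forces $\dot b\cap x_q$ to differ from $\sigma(\xi)\cap x_q$ for all $\xi<\theta_n$.

By (T1), choose $q_0\ge q_1\ge\cdots$ with $q_n\in\mathbb Q_n$ and $(1,q_n)\Vdash\dot b\cap y\notin\dot\sigma[\theta_n]$. A lower bound forces $\dot b\cap y\notin L_y$, a contradiction. ∎

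## 4. The forcing

The forcing depends on an infinite cardinal $\mu<\kappa_2$, which is arbitrary until §7. Put $\kappa_0=\omega$, $\kappa_1=\mu^+$, and $I_n=[\kappa_n,\kappa_{n+1})$.

### Layered products

An *$n$-layer* is a product, with supports of size $<\kappa_n$, of any number of $\kappa_n$-directed closed posets of size $<\kappa_{n+1}$. For example, $\mathrm{Fn}(I,\mu,\kappa_n)$ is an $n$-layer. A *layered product* is a full-support product $\mathbb B=\prod_{n<\omega}\mathbb B_n$ in which $\mathbb B_n$ is an $n$-layer. The product of two layered products is again one.

**Lemma 3.** *Let $\mathbb B$ be a layered product, let $V\subseteq V'\subseteq V[B]$ be an intermediate model, and let $n\ge1$.*

*(a) $\mathbb B_{<n}$ is $\kappa_n$-cc and $\mathbb B_{\ge n}$ is $\kappa_n$-directed closed.*

*(b) For every layered product $\mathbb C\in V$, the poset $\mathbb C_{<n}$ is $\kappa_n$-cc in $V'$.*

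*(c) Let $\kappa$ be $\kappa_n$ or $\nu^+$. Every subset of $V$ of size $<\kappa$ in $V'$ is covered by a set of size $<\kappa$ in $V$. Hence $\kappa$ is regular and $P_\kappa(\lambda)^V$ is $\kappa$-directed in $V'$.*

*(d) If every layer has size $<\nu$, then $\nu$ is strong limit in $V'$.*

*Proof.* The closure in (a) is clear. The chain condition follows from the Δ-system lemma, since either $\kappa_n$ is inaccessible or the supports are finite. For (b), apply (a) and (T1) to $\mathbb B_{<n}\times\mathbb C_{<n}$ and $\mathbb B_{\ge n}$.

By (T1), all $<\kappa_n$-sequences of ordinals lie in $V[B_{<n}]$. This gives (d), and (c) for $\kappa_n$. A set of size at most $\nu$ is therefore covered by countably many sets from $V$, each of size $<\nu$. These belong to a family in $V$ of at most $\mu$ such sets, whose union is the required cover. ∎

### The iteration

For $n\ge1$ and $\alpha\in I_n$, let $f(\alpha)$ be the least $\beta\in[\alpha,\kappa_{n+1})$ such that $\alpha$ is not $\beta$-supercompact. If there is none, let $f(\alpha)=\alpha$. This is a fast function in the style of Menas [13].

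**Definition.** By recursion on $\gamma\in[\kappa_1,\nu]$, let $\mathbb P_\gamma$ consist of the pairs $(a,t)$ of partial functions on $[\kappa_1,\gamma)$ such that, for each $n\ge1$:

- $|\mathrm{dom}(a)\cap I_n|<\kappa_{n-1}$, and $a$ takes values in $\mu$;
- $|\mathrm{dom}(t)\cap I_n|<\kappa_n$, and for $\alpha\in\mathrm{dom}(t)\cap I_n$, $t(\alpha)$ is a nice $\mathbb P_\alpha$-name for an element of $\mathrm{Col}(\kappa_n,f(\alpha))$, as computed in the extension.

Read $t(\alpha)$ as $\emptyset$ outside $\mathrm{dom}(t)$. Put $(a',t')\le(a,t)$ if $a'\supseteq a$ and $(a',t')\restriction\alpha\Vdash t'(\alpha)\supseteq t(\alpha)$ for all $\alpha$. Let $\mathbb P=\mathbb P_\nu$.

The first coordinates form the poset $\mathbb A=\prod_{n\ge0}\mathbb A_n$, where
$$\mathbb A_n=\mathrm{Fn}(I_{n+1},\mu,\kappa_n).$$
Give the second coordinates the *term order*: $t'\le t$ if $\Vdash_{\mathbb P_\alpha}t'(\alpha)\supseteq t(\alpha)$ for all $\alpha$. They then form a product $\mathbb T=\prod_{n\ge1}\mathbb T_n$, where $\mathbb T_n$ is the part on $I_n$. From now on
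$$\mathbb B=\mathbb A\times\mathbb T,\qquad\mathbb B_0=\mathbb A_0,\qquad\mathbb B_n=\mathbb A_n\times\mathbb T_n\quad(n\ge1).$$

Thus $\mathbb B$ and $\mathbb P$ are two orders on one set. Call a preorder on this set *intermediate* if it contains the order of $\mathbb B$ and is contained in that of $\mathbb P$.

A $\mathbb P$-generic $G$ gives generics $G_\gamma$ for $\mathbb P_\gamma$ and $A$ for $\mathbb A$, and collapsing maps $g_\alpha=\bigcup\{t(\alpha)^G:(a,t)\in G\}$.

**Lemma 4.**

*(a) If $(a',u)\le(a,t)$ in $\mathbb P_\gamma$, there is $u'\le t$ in the term order with $(a',u')\le(a',u)$ in $\mathbb P_\gamma$. Hence the identity projects every intermediate order onto $\mathbb P$.*

*(b) $(a,t)\in G$ if and only if $a\in A$ and $t(\alpha)^G\subseteq g_\alpha$ for all $\alpha$.*

*(c) $\mathbb B$ is a layered product, and $|\mathbb B_n|=\kappa_{n+2}$.*

*Proof.* (a) Let $u'(\alpha)$ name $u(\alpha)$ if this extends $t(\alpha)$, and $t(\alpha)$ otherwise. By induction on $\alpha$, $(a',u')\restriction\alpha$ extends $(a',u)\restriction\alpha$ and so forces $u'(\alpha)=u(\alpha)$.

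(b) One direction is trivial. Suppose $q=(a',u)\in G$ forces the right side. Then $a'\supseteq a$. Also $q\restriction\alpha\Vdash u(\alpha)\supseteq t(\alpha)$, since otherwise we could extend $q\restriction\alpha$, and then $u(\alpha)$, to force $t(\alpha)\not\subseteq g_\alpha$. So $q\le(a,t)$.

(c) For $\alpha\in I_n$ there are fewer than $\kappa_{n+1}$ nice names at coordinate $\alpha$. By induction on $\alpha$, the poset $\mathbb P_\alpha$ is a projection of a layered product, so it keeps $\kappa_n$ regular. Hence the term order at $\alpha$ is $\kappa_n$-directed closed, with names for unions as lower bounds. ∎

In particular, Lemma 3 applies to $V[G]$ and to its extensions by layered products from $V$.

**Lemma 5.** *If $\mathbb C\in V$ is $\kappa_{n+1}$-closed, every $<\kappa_{n+1}$-sequence of ordinals in $V[G\times C]$ lies in $V[G_{\kappa_{n+2}}]$. Clauses 1 and 2 of the Theorem hold in $V[G]$.*

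*Proof.* The order $(\mathbb P_{\kappa_{n+1}}\times\mathbb A_n)\times\mathbb B_{\ge n+1}$ is intermediate, and its first factor inherits the $\kappa_{n+1}$-cc from $\mathbb B_{\le n}$. So (T1) gives the first statement.

The cardinals $\kappa_n$ and $\nu^+$ are preserved by Lemma 3. The poset $\mathbb A_0$ makes $\mu$ countable, and $g_\alpha$ collapses $\alpha\in I_n$ to $\kappa_n$. The poset $\mathbb A_n$ adds $\kappa_{n+2}$ subsets of $\kappa_n$. There are no more than that, by the first statement, since $\mathbb P_{\kappa_{n+2}}$ is $\kappa_{n+2}$-cc of size $\kappa_{n+2}$. ∎

**Lemma 6.** *Let $\kappa=\kappa_n$ with $n\ge2$, let $V_1$ be a $\kappa$-directed closed extension of $V$, and let $\chi\ge\kappa$. In $V_1$ there is a $\chi$-supercompactness embedding $j:V_1\to M$ with critical point $\kappa$ and $j(f)(\kappa)>\chi$.*

*Proof.* Work in $V_1$, where $\kappa$ is supercompact and $f\restriction\kappa$ has the same definition. Let $\theta=2^{\chi^{<\kappa}}$. Take $j$ from a normal fine measure on $P_\kappa(\theta)$ with $j(\kappa)$ least.

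Since $M$ is closed under $\theta$-sequences, $\kappa$ is $\chi$-supercompact in $M$. It is not $\theta$-supercompact in $M$. A witnessing measure would be a measure in $V_1$, and its ultrapower would send $\kappa$ below the $M$-inaccessible $j(\kappa)$. So $\chi<j(f)(\kappa)\le\theta$. ∎

## 5. ITP below ℵ_ω

**Proposition 7.** *For every $\mu$ and every $n<\omega$, ITP holds at $\kappa_{n+2}$ in $V[G]$.*

*Proof.* Put $\rho=\kappa_{n+1}$ and $\kappa=\kappa_{n+2}$. Let $d\in V[G]$ be a thin $P_\kappa(\lambda)$-list with levels $L_x$, and let $\Lambda=P_\kappa(\lambda)^V$.

**Step 1: replace the later collapses by a directed closed poset.** In $V[G_\kappa]$, let $\mathbb U$ be the set $\mathbb T_{\ge n+2}$, ordered by
$$t'\le t\iff\text{for all }\alpha,\quad\Vdash_{\mathbb P_\alpha/G_\kappa}t'(\alpha)\supseteq t(\alpha).$$

This order is separative. If $t'\le t$ fails at $\alpha$, extend $t'(\alpha)$ to a name that is incompatible with $t(\alpha)$ whenever $t'(\alpha)\not\supseteq t(\alpha)$.

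It is also $\kappa$-directed closed. Let $Z=\dot Z^{G_\kappa}$ be directed of size $<\kappa$, and cover it by a set $Z'\in V$ of fewer than $\kappa$ conditions. For $\alpha$ in the domain of some member of $Z'$, let $t_Z(\alpha)$ name $\bigcup_{t\in\dot Z}t(\alpha)$ if this is a condition, and $\emptyset$ otherwise. Then $t_Z$ is a lower bound of $Z$.

The poset $(\mathbb P_\kappa*\dot{\mathbb U})\times\mathbb A_{\ge n+1}$, viewed as an order on the set $\mathbb P$, is intermediate. In its quotient over $V[G]$, the $\mathbb P_\kappa$- and $\mathbb A_{\ge n+1}$-coordinates range over filters. By Lemma 4(b), the quotient is therefore equivalent to the suborder
$$\mathbb Q=\{t\in\mathbb U:t(\alpha)^G\subseteq g_\alpha\text{ for all }\alpha\}.$$
Note that $t_Z\in\mathbb Q$ whenever $Z\subseteq\mathbb Q$.

Put $V_1=V[A_{\ge n+2}]$. Forcing with $\mathbb Q$ over $V[G]$ gives a $\mathbb U$-generic $U$ with
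$$V[G][U]=V_1[G_\kappa][A_{n+1}\times U].$$
By (T1), $\mathbb U$ is still $\kappa$-directed closed in $V_1[G_\kappa]$.

**Step 2: absorb $\mathbb U$.** Choose $\chi\ge\lambda$ above the size of the transitive closure of $\mathbb P$, and take $j:V_1\to M$ from Lemma 6. The iteration $j(\mathbb P_\kappa)$ begins with $\mathbb P_\kappa$. Define $\mathbb U^*\in M[G_\kappa]$ from its terms on $[\kappa,j(\kappa))$, just as $\mathbb U$ was defined. These terms have supports of size $<\rho$. The argument of Step 1, with covers of size $<\rho$, shows that $\mathbb U^*$ is $\rho$-closed in $M[G_\kappa]$, and hence in $V_1[G_\kappa]$. Put
$$\mathbb A_n'=\mathrm{Fn}([\kappa,j(\kappa)),\mu,\kappa_n),\qquad\mathbb A_{n+1}'=\mathrm{Fn}(j(I_{n+2})\setminus j[I_{n+2}],\mu,\rho).$$
After renaming coordinates, these are an $n$-layer and an $(n+1)$-layer of $V$. We have three facts.

- $j(\mathbb A_{n+1})\cong\mathbb A_{n+1}\times\mathbb A_{n+1}'$, with $j$ embedding the first factor.
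- $j(\mathbb P_\kappa)$ is a projection of $(\mathbb P_\kappa*\dot{\mathbb U}^*)\times\mathbb A_n'$, by Lemma 4(a).
- In $M[G_\kappa]$, $\mathbb U^*$ is equivalent to $\mathbb U\times\mathbb U^*$. This follows from (T4), because coordinate $\kappa$ of $\mathbb U^*$ is a factor equivalent to $\mathrm{Col}(\rho,j(f)(\kappa))$.

**Step 3: lift $j$.** Force over $V[G]$ with $\mathbb A_n'\times\mathbb A_{n+1}'\times\mathbb Q\times\mathbb U^*$, and call the resulting model $V_2$. The filters $A_n',A_{n+1},A_{n+1}',U,U^*$ are mutually generic over $V_1[G_\kappa]$. By the three facts, in $V_2$ we can lift $j$ to
$$j:V_1[G_\kappa][A_{n+1}]\to M[G^*][A^*],\qquad\text{with }U\in M[G^*].$$
The set $j[U]$ belongs to $M[G^*]$, is directed, and has size $<j(\kappa)$ there. So it has a lower bound in $j(\mathbb U)$. Force with $j(\mathbb U)$ below this bound and lift $j$ to $V[G][U]$.

Since $j[\lambda]\in j(P_\kappa(\lambda)^{V_1})\subseteq\mathrm{dom}\,j(d)$, we can define
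$$b=\{\alpha<\lambda:j(\alpha)\in j(d)_{j[\lambda]}\}.$$
For $x\in\Lambda$ we have $j(x)=j[x]$ and $j(d)_{j[\lambda]}\cap j(x)\in j(L_x)=j[L_x]$. So $b\cap x\in L_x$, and $b$ is a branch.

**Step 4: $b\in V[G]$.** By Lemma 3(b) and (T1), $\mathbb U$ adds no $<\kappa$-sequences to $V_1[G_\kappa][A_{n+1}]$. By elementarity, $j(\mathbb U)$ adds no subsets of $\lambda$ to $M[G^*][A^*]$. Hence $b\in V_2$.

Now work in $V[G][A_{n+1}']$. By Lemma 5, all $<\rho$-sequences of ordinals lie in $V[G_\kappa]$, so $\mathbb Q\times\mathbb U^*$ is $\rho$-closed. By Lemma 3, $\mathbb A_n'$ is $\rho$-cc and $\Lambda$ is $\kappa$-directed. Also $2^{\kappa_n}\ge\kappa$. Lemma 2(i) gives $b\in V[G][A_n'\times A_{n+1}']$.

The square of $\mathbb A_n'\times\mathbb A_{n+1}'$ is $\kappa$-cc in $V[G]$, by Lemma 3(b). So $b\in V[G]$ by Lemma 1(a).

**Step 5: $b$ is ineffable.** Let $h:[\lambda]^{<\omega}\to P_\kappa(\lambda)$ be in $V[G]$. Then $j[\lambda]$ is closed under $j(h)$, and $j(d)_{j[\lambda]}=j(b)\cap j[\lambda]$. By elementarity, some $x\in\mathrm{dom}(d)$ closed under $h$ has $d_x=b\cap x$. By (T5), $b$ is ineffable in $V[G]$. ∎

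## 6. Pulling back branches at ν⁺

From now on $\Lambda=P_{\nu^+}(\lambda)^V$, and thin trees have levels of size at most $\nu$. We will find branches in extensions of $V[B]$. The next proposition returns them to $V[G]$.

Write $\mathbb B=\mathbb S\times\mathbb R$, where $\mathbb S=\mathbb B_0$ and $\mathbb R=\mathbb B_{\ge1}$. The poset $\mathbb S$ is $\kappa_1$-cc of size $\kappa_2$, and $\mathbb R$ is $\kappa_1$-closed.

**Proposition 8.** *Let $B=S\times R$ be $\mathbb B$-generic, and let $G$ be its upward closure in $\mathbb P$. Let $C$ be generic over $V[B]$ for a $\kappa_1$-closed poset of $V[R]$. Then every branch $b\in V[B][C]$ of a thin tree in $V[G]$ belongs to $V[G]$.*

*Proof.* By Lemma 3, we may apply Lemma 2(ii), with this $\mathbb S$ and $\rho=\kappa_1$, over any model between $V$ and $V[R]$. Applied over $V[R]$, it gives $b\in V[S][R]$. Fix an $\mathbb R$-name $\dot b\in V[S]$ for $b$. Below, $\Vdash$ denotes forcing with $\mathbb R$ over $V[S]$, and $\le$ between elements of $\mathbb R$ is the order of $\mathbb R$.

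**One $s\in S$ at a time.** Put $r'\le_s r$ if $(s,r')\le(s,r)$ in $\mathbb P$. By Lemma 4(a), the identity projects $\mathbb R$ onto $(\mathbb R,\le_s)$. Let $R_s$ be the $\le_s$-upward closure of $R$. Since $S\times R\subseteq S\times R_s\subseteq G$, we have $G\in V[R_s][S]$.

The quotient $(R_s,\le)$ is $\kappa_1$-closed in $V[R_s]$. To see this, let $\langle r_i\rangle$ be a decreasing sequence in it of length $<\kappa_1$. The sequence lies in $V$, so it has a coordinatewise union $r^*\in\mathbb R$. As $R$ is $\kappa_1$-directed in $V[R]$, a single $r\in R$ satisfies $r\le_s r_i$ for all $i$. Then $r\le_s r^*$, so $r^*\in R_s$.

Lemma 2(ii), applied over $V[R_s]$, now gives $b\in V[R_s][S]$. Choose $r_s\in R$ that forces, in the quotient over $V[R_s][S]$, that $\dot b$ evaluates to $b$. Every generic for that quotient is $\mathbb R$-generic over $V[S]$. Therefore
$$r\in R_s,\quad r\le r_s,\quad r\Vdash\alpha\in\dot b\qquad\Longrightarrow\qquad\alpha\in b.\tag{1}$$

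**All $s\in S$ at once.** Split $\mathbb R=\mathbb R^-\times\mathbb R^+$, where $\mathbb R^-=\mathbb B_1\times\mathbb B_2$ and $\mathbb R^+=\mathbb B_{\ge3}$, and write $r=(r^-,r^+)$. The model $V[B]$ is a $\kappa_3$-cc extension of $V[R^+]$. So $\{r_s^+:s\in S\}$ is covered by a subset of $R^+$ of size $<\kappa_3$ in $V[R^+]$. It therefore has a lower bound $u\in R^+$.

By Lemma 4(b), the set $G$ is a product $S\times\mathbb Q^-\times\mathbb Q^+$ with $\mathbb Q^\pm\subseteq\mathbb R^\pm$. We claim that
$$b=\{\alpha:\exists r\in R^-\times\mathbb Q^+\ (r^+\le u\text{ and }r\Vdash\alpha\in\dot b)\}.$$
The inclusion $\subseteq$ holds because $u\in R^+\subseteq\mathbb Q^+$. Conversely, let $r$ witness that $\alpha$ belongs to the right side. Then $(\emptyset,r)\in G$, so $r\in R_s$ for some $s\in S$. Strengthen $r^-$ within $R^-$ so that $r^-\le r_s^-$. Still $r\in R_s$, because the relation $r'\le_s r$ is checked one coordinate of $r$ at a time. Now $r\le r_s$, and (1) gives $\alpha\in b$.

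So $b\in V[G][R^-]$. By (T2), $R^-$ is generic over $V[G]$ for $\mathbb Q^-$, which has size $<\nu$. Lemma 1(a) gives $b\in V[G]$. ∎

## 7. ITP at ℵ_{ω+1}

We now let $\mu$ vary over the infinite cardinals below $\kappa_2$, and write $\mathbb P^\mu$ and $\mathbb B^\mu$. By Lemma 5 and Proposition 7, it remains to show that some condition in some $\mathbb P^\mu$ forces ITP at $\nu^+$.

Suppose not. A counterexample $d$ on $P_{\nu^+}(\lambda)$ gives a counterexample $x\mapsto d_{x\cap\lambda}$ on $P_{\nu^+}(\lambda')$ for each $\lambda'>\lambda$. So there is one $\lambda$ such that, for every $\mu$, we have a $\mathbb P^\mu$-name $\dot d^\mu$ for a thin $P_{\nu^+}(\lambda)$-list with no ineffable branch.

### Step 1: one model for all μ

For $n\ge2$, let $\mathbb H_n$ be the product over all $\mu$ of the $\mathbb B_n^\mu$, with supports of size $<\kappa_n$. This is an $n$-layer of size $\kappa_{n+2}$. Let $\mathbb H=\prod_{n\ge2}\mathbb H_n$ and $W=V[H]$. Since $\mathbb H$ is $\kappa_2$-directed closed, $\kappa_2$ is supercompact in $W$.

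Let $\mathbb L$ be the disjoint (lottery) sum of the posets $\mathbb B_0^\mu\times\mathbb B_1^\mu$. It has size $\kappa_3$. An $\mathbb L$-generic over $W$ selects some $\mu$. Together with $H$, it gives a $\mathbb B^\mu$-generic, and hence a $\mathbb P^\mu$-generic $G$ over $V$.

So in $W$ we have $\mathbb L$-names $\dot G$ for this filter and $\dot d$ for the list $(\dot d^\mu)^G$. For $x\in\Lambda$, fix $\mathbb L$-names $\langle\dot\sigma_x(\xi):\xi<\nu\rangle$ enumerating level $x$ of $\dot d$.

In $W$, let $j:W\to N$ witness that $\kappa_2$ is $|\Lambda|$-supercompact. We never lift this embedding, and forcing with $j(\mathbb L)$ is always over $N$. In $W$, the family $\Lambda$ is closed under unions of fewer than $\kappa_2$ sets. Hence
$$z=\bigcup\{j(x):x\in\Lambda\}\in j(\Lambda).$$
Let $\dot d^*$ be the $j(\mathbb L)$-name $j(\dot d)_z$. For a family $\mathcal B$ of sets, write $\mathcal B\restriction x=\{b\cap x:b\in\mathcal B\}$.

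The failure of ITP is used only in the following lemma.

**Lemma 9.** *Let $\dot{\mathcal B}\in W$ be an $\mathbb L$-name for a family of at most $\nu$ subsets of $\lambda$, each lying in $V[\dot G]$. For densely many $p\in j(\mathbb L)$ there is $x\in\Lambda$ with*
$$p\Vdash\dot d^*\cap j(x)\notin j(\dot{\mathcal B})\restriction j(x).$$

*Proof.* In any $\mathbb L$-extension of $W$, no member of $\mathcal B$ is an ineffable branch in $V[G]$, and $\Lambda$ is $\nu^+$-directed. Using (T5), we get $h:[\lambda]^{<\omega}\to\Lambda$ and $x_0\in\Lambda$ such that:

- $d_y\notin\mathcal B\restriction y$ for every $y\in\Lambda$ closed under $h$;
- distinct members of $\mathcal B$ differ on $x_0$.

Since $|\mathbb L|<\nu$, we can enlarge $x_0$ and the values of $h$ so that $h\in W$ and both statements are forced by every condition.

The set $z$ is closed under $j(h)$. Indeed, each finite $e\subseteq z$ lies inside some $j(x)$, and some $x'\in\Lambda$ contains all values of $h$ on $[x]^{<\omega}$, so $j(h)(e)\subseteq j(x')$.

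Thus in any $j(\mathbb L)$-extension, $d^*\ne b\cap z$ for all $b\in j(\mathcal B)$. At most one such $b$ agrees with $d^*$ on $j(x_0)$. If there is one, it differs from $d^*$ at a point of $z$, and we take $x\supseteq x_0$ with this point in $j(x)$. Otherwise take $x=x_0$. ∎

### Step 2: bound the indices on a cofinal set

Since $\nu<j(\kappa_2)$, the sum $j(\mathbb L)$ has a summand indexed by $\nu$. It has the form
$$\mathrm{Fn}([\nu^+,j(\kappa_2)),\nu,\omega)\times\mathbb D,$$
where $\mathbb D$ is $\nu^+$-directed closed in $N$, and hence in $W$.

By (T3), there is a $\nu^+$-directed closed $\mathbb K\in V$ such that $W'=V[H\times K]$ contains a $\mathbb D$-generic $D$ over $W$. By Lemma 3(c), applied over $V[K]$, the family $\Lambda$ is $\nu^+$-directed in $W'$.

For $x\in\Lambda$, it is forced that $\dot d^*\cap j(x)$ lies on level $j(x)$ of $j(\dot d)$. Also $j(\nu)=\sup_n j(\kappa_n)$. So in $W'$, by genericity of $D$, we can choose a condition $p_x=(s_x,q_x)$ in this summand with $q_x\in D$, an integer $n_x\ge2$, and an ordinal $\xi_x<j(\kappa_{n_x})$ such that
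$$p_x\Vdash\dot d^*\cap j(x)=j(\dot\sigma_x)(\xi_x).\tag{2}$$

There are only $\nu$ possibilities for the triple $(n_x,|s_x|,\mathrm{ran}(s_x))$. Fix a cofinal $Y\subseteq\Lambda$ in $W'$ on which it is constant, say with $n_x=n$ and $\mathrm{ran}(s_x)=v$. Put $m=n+2$, so that $|\mathbb L\times\kappa_n|<\kappa_m$.

### Step 3: add an ultrafilter concentrating on Y

The cardinal $\kappa_{m+2}$ is supercompact in $V_1=V[K\times H_{\ge m+2}]$. Let $\pi:V_1\to M$ witness its $|\Lambda|$-supercompactness.

The supports and the individual factors of $\mathbb H_{<m+2}$ have size below the critical point. So $\pi$ identifies $\mathbb H_{<m+2}$ with a subproduct of its image:
$$\pi(\mathbb H_{<m+2})\cong\mathbb H_{<m+2}\times\mathbb F.$$
The layers below $m$ have size $<\kappa_{m+2}$ and acquire no new coordinates. Hence $\mathbb F$ is $\kappa_m$-closed in $V_1$. In $W''=W'[F]$, lift $\pi$ to $W'$.

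The model $W''$ is an extension of $V$ by the product of $\mathbb H_{<m}$ and a $\kappa_m$-closed poset. By (T1),
$$\text{every }{<}\kappa_m\text{-sequence of elements of }W\text{ in }W''\text{ belongs to }W.\tag{3}$$

As with $z$, we have $\bigcup\pi[\Lambda]\in\pi(\Lambda)$. Choose $w\in\pi(Y)$ containing this set, and let
$$\mathcal U=\{Z\in P(\Lambda)^{W'}:w\in\pi(Z)\}.$$
This ultrafilter contains $Y$ and each cone $\{y:y\supseteq x\}$. It is $\kappa_m$-complete for sequences in $W'$. "Almost all" will refer to $\mathcal U$.

Let $s$ be the set of pairs that belong to $s_x$ for almost all $x$. It is finite, since $|s_x|$ is constant on $Y$. So $s\subseteq s_x$ for almost all $x$, and $s$ is a condition. Moreover,
$$\text{every finite function }s'\supseteq s\text{ is compatible with almost all }s_x.\tag{4}$$
Indeed, for $x\in Y$ the set $s_x\restriction\mathrm{dom}(s')$ is a subset of the finite set $\mathrm{dom}(s')\times v$. It is therefore constant for almost all $x$, and its constant value is contained in $s$.

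### Step 4: collect the candidate branches

In $W''$, for $\zeta<\kappa_n$, define the $\mathbb L$-name
$$\dot b_\zeta=\{(\check\alpha,r):\alpha<\lambda,\ r\in\mathbb L,\text{ and }r\Vdash\alpha\in\dot\sigma_y(\zeta)\text{ for almost all }y\}.$$

Consider an $\mathbb L$-generic $S\times B_1$ over $W''$ that selects $\mu$, and let $R=B_1\times B_{\ge2}^\mu$. The model $W''[B_1]$ is obtained from $V[R]$ by forcing with the rest of $\mathbb H$, then $\mathbb K$, then $\mathbb F$. This is $\mu^+$-closed forcing: each of these posets is $\kappa_2$-closed where it is defined, and neither they nor $\mathbb B_{\ge1}^\mu$ add $\mu$-sequences. So Proposition 8 applies, and *whenever $b_\zeta$ is a branch of the levels of $d$, it belongs to $V[G]$.*

For each $(r,\zeta)\in\mathbb L\times\kappa_n$, with $r$ in the summand indexed by $\mu$, choose if possible a $\mathbb P^\mu$-name $\dot c_{r,\zeta}\in V$ for a subset of $\lambda$ such that $r\Vdash\dot b_\zeta=(\dot c_{r,\zeta})^{\dot G}$. By (3), this system of choices lies in $W$. Let $\dot{\mathcal B}\in W$ name the set of all $(\dot c_{r,\zeta})^G$ with $r$ in the $\mathbb L$-generic. Then Lemma 9 applies to $\dot{\mathcal B}$, and over $W''$,
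$$\Vdash_{\mathbb L}\text{ every }\dot b_\zeta\text{ that is a branch belongs to }\dot{\mathcal B}.\tag{5}$$

### Step 5: the contradiction

By Lemma 9 and the genericity of $D$ over $W$, there are $x_1\in\Lambda$ and $p=(s',q)$, with $s'\supseteq s$ and $q\in D$, such that
$$p\Vdash\dot d^*\cap j(x_1)\notin j(\dot{\mathcal B})\restriction j(x_1).$$

Apply (4) twice, and use that $D$ is a filter. For almost all $x\in Y$ with $x\supseteq x_1$, and then for almost all $y\in Y$ with $y\supseteq x$, the conditions $p,p_x,p_y$ have a common extension. By (2), this extension forces
$$j(\dot\sigma_y)(\xi_y)\cap j(x)=j(\dot\sigma_x)(\xi_x)\notin j(\dot{\mathcal B})\restriction j(x),$$
where $\xi_x,\xi_y<j(\kappa_n)$. By elementarity of $j$, there are $r\in\mathbb L$ and $\xi,\zeta<\kappa_n$ such that
$$r\Vdash\dot\sigma_y(\zeta)\cap x=\dot\sigma_x(\xi)\notin\dot{\mathcal B}\restriction x.\tag{6}$$

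Fix such an $x$. By completeness of $\mathcal U$, one triple $(r,\xi,\zeta)$ satisfies (6) for almost all $y$. For $r'\le r$ and $\alpha\in x$, it follows that $(\check\alpha,r')\in\dot b_\zeta$ if and only if $r'\Vdash\alpha\in\dot\sigma_x(\xi)$. Hence
$$r\Vdash\dot b_\zeta\cap x=\dot\sigma_x(\xi)\notin\dot{\mathcal B}\restriction x.$$

The set of these $x$ is cofinal in $\Lambda$, and by (3), $\Lambda$ is $\kappa_m$-directed in $W''$. So one pair $(r,\zeta)$ works for cofinally many $x$. The levels of a list are closed under restriction, so $r$ forces that $\dot b_\zeta$ is a branch. It also forces $\dot b_\zeta\notin\dot{\mathcal B}$. This contradicts (5) and proves the Theorem. ∎

For the strong tree property alone, which is what [2, §3] obtains at $\aleph_{\omega+1}$, one can omit Lemma 9 and every mention of $\mathcal B$.
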